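\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Mbar}{\overline M}

\title{On the Chow group of zero-cycles of Calabi--Yau subvarieties of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

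\begin{abstract}
Let $X$ be a smooth Calabi--Yau complete intersection of ample divisors in a rational homogeneous variety. We show that the top Chern class of $X$ and the intersection of any two cycles of positive complementary dimensions are multiples of one zero-cycle $c_X$. We obtain the same conclusion for the top Chern class and for intersections of divisors when $X$ is a smooth anticanonical divisor in any Fano manifold whose one-cycles are determined by their cohomology classes. This confirms an expectation of Bazhov.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge2$. If $X$ carries a non-zero holomorphic $n$-form, then $\CH_0(X)$ is infinite dimensional \cite{Mum,R1}, and two intersection products of the same degree have no evident reason to be rationally equivalent. On a K3 surface they always are.

\begin{theorem}[\cite{BV}]\label{BV}
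On a K3 surface $X$, the points of rational curves all have one class $c_X\in\CH_0(X)$. The intersection of two divisors lies in $\Z c_X$, and $c_2(X)=24c_X$.
\end{theorem}

Similar behaviour is expected of Calabi--Yau manifolds of any dimension. Voisin \cite{V} proved that on a general Calabi--Yau hypersurface in projective space the products of two cycles of positive complementary dimensions span a group of rank one. Fu \cite{Fu} extended this to general complete intersections in projective space. Hypersurfaces with quotient singularities are treated in \cite{LV}, and complete intersections in weighted projective spaces in the preprint \cite{Xu}.

For other ambient varieties the closest result is due to Bazhov \cite{Ba}. He proved the analogue of Theorem~\ref{BV}, with intersections of $n$ divisors, for a general anticanonical hypersurface in a homogeneous variety. Our first theorem allows any codimension, any smooth member, and arbitrary cycles in place of divisors. Following \cite{H}, a subvariety of positive dimension is called a \emph{constant cycle subvariety} if all its points have the same class in $\CH_0(X)$.

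\begin{theorem}\label{main}
Let $Y$ be a rational homogeneous variety, and let $L_1,\dots,L_r$ be ample divisor classes with $\sum L_i=-K_Y$. Let $X\subset Y$ be a smooth complete intersection of divisors in these classes, of dimension $n\ge3$. There is a class $c_X\in\CH_0(X)$ of degree one with the following properties.
\begin{enumerate}
\item $X$ contains rational curves, and every point of a constant cycle subvariety has class $c_X$.
\item For $0<k<n$, the image of the intersection product
\[
\CH^k(X)\otimes\CH^{n-k}(X)\to\CH_0(X)
\]
is contained in $\Z c_X$.
\item The top Chern class $c_n(X)$ lies in $\Z c_X$.
\end{enumerate}
\end{theorem}

This covers, for instance, the Calabi--Yau linear sections of Grassmannians and spinor varieties. In the last remark of \cite{Ba}, Bazhov suggested that his theorem should hold for every Fano manifold $Y$ with the following property:
\begin{itemize}
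\item[$(\star)$] the cycle class map on $\CH_1(Y)\otimes\Q$ is injective.
\end{itemize}
Our second theorem proves this. No group action and no positivity of the tangent bundle is assumed.

\begin{theorem}\label{fano}
Let $Y$ be a Fano manifold of dimension $n+1\ge3$ satisfying $(\star)$, and let $X\in|-K_Y|$ be smooth. There is a class $c_X\in\CH_0(X)$ of degree one with the following properties.
\begin{enumerate}
\item $X$ contains a big effective divisor whose components are constant cycle subvarieties. Every point of a constant cycle subvariety has class $c_X$.
\item The images of $\Pic(X)^{\otimes n}$ and of $\CH_1(Y)$ in $\CH_0(X)$ are contained in $\Z c_X$.
\item The top Chern class $c_n(X)$ lies in $\Z c_X$.
\end{enumerate}
\end{theorem}

The statement for arbitrary Calabi--Yau manifolds remains open; see Remark~\ref{open}.

Both proofs use rational curves of $Y$ with two marked points on $X$. For Theorem~\ref{fano} we degenerate curves that meet $X$ only twice. This produces a constant cycle divisor, as the maximally tangent lines do in \cite{Ba}. For Theorem~\ref{main} we end with a decomposition of the small diagonal, following the strategy of \cite{V,Fu}. The lines used there give too few relations in our setting, so we work with curves of all degrees. The line bundles we put on these curves come from the theory of quasimaps \cite{Gi,MOP,CK}. To see that the relations are sufficient we use the Perron--Frobenius property of quantum cohomology, in the spirit of \cite{GGI,CL}, and the quantum Lefschetz theorem \cite{CG}.

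Section~\ref{homog} collects what we need about homogeneous varieties, and Section~\ref{chains} contains the construction common to both proofs. Theorem~\ref{fano} is proved in Section~\ref{ccd} and Theorem~\ref{main} in Section~\ref{proof}.

In both theorems $H^1(X,\OO_X)=0$, so $\CH_0(X)$ is torsion free \cite{R2}. Its degree zero part is divisible. Hence it suffices to prove the theorems with rational coefficients, which we use from now on. We write $\iota:X\to Y$ for the inclusion.

\section{Homogeneous varieties and their properties}\label{homog}

In this section $Y$, $L_i$ and $X$ are as in Theorem~\ref{main}. Put $N=\dim Y=n+r$ and $E=\bigoplus\OO(L_i)$. The ring $\CH^*(Y)=H^{*}(Y,\Q)$ has a basis of Schubert classes. The nef cone is spanned by a basis $H_1,\dots,H_\rho$ of $\Pic(Y)$. The class $h=\sum H_j$ embeds $Y$ in a projective space $\PP$ as a scheme-theoretic intersection of quadrics \cite[Ch.~3]{BK}. The dual basis $\beta_1,\dots,\beta_\rho$ consists of classes of lines, and we put $a_j=-K_Y\cdot\beta_j\ge2$.

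\begin{notation}\label{not}
For an effective curve class $\beta$, put
\[
d_i=L_i\cdot\beta,\qquad d=\sum d_i=-K_Y\cdot\beta,\qquad \beta!=\prod d_i!\,.
\]
For $\beta\ne0$ let $M_\beta=\Mbar_{0,2}(Y,\beta)$. It is a smooth stack of dimension $N+d-1$ \cite{FP}. We write $e_u$ for evaluation at the marked point $x_u$, $W^{(u)}$ for $e_u^*W$, and $\psi$ for the cotangent class at $x_1$. For $0<\beta'<\beta$, let $B_{\beta'}\cong M_{\beta'}\times_YM_{\beta-\beta'}$ be the boundary divisor on which a node separates $x_1$ from $x_2$ and the side of $x_1$ has class $\beta'$.
\end{notation}

For a divisor $D$ one has \cite{LP}
\begin{equation}\label{div}
D^{(2)}=D^{(1)}+(D\cdot\beta)\psi-\sum_{\beta'}\bigl(D\cdot(\beta-\beta')\bigr)B_{\beta'}.
\end{equation}
In particular $\psi=h^{(2)}-h^{(1)}$ on $M_{\beta_j}$. Let $\pi:M_\beta\to\Mbar_{0,1}(Y,\beta)$ forget $x_2$, let $\bar\psi$ be the cotangent class on the target, and let $\Delta$ be the divisor on which $x_1$ and $x_2$ collide. For $m\ge1$,
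\begin{equation}\label{psi}
\psi^m=\pi^*\bar\psi^m+\Delta\cdot\pi^*\bar\psi^{m-1},\qquad \pi_*\psi^m=\bar\psi^{m-1}.
\end{equation}

\begin{lemma}\label{lines}
$X$ contains a line of class $\beta_j$ for every $j$.
\end{lemma}

\begin{proof}
Let $C\subset Y$ be a line of class $\beta=\beta_j$. Its normal bundle is globally generated and contained in $N_{C/\PP}$, so $N_{C/Y}\cong\OO(1)^{d-2}\oplus\OO^{N+1-d}$. Since $N_{Y/\PP}^\vee(2)$ is globally generated, $H^1(C,N_{Y/\PP}^\vee(1))=0$. So the linear forms vanishing on $C$ surject onto $H^0(N_{C/Y}^\vee(1))$. Multiplying by sections of $L_i-h$, we see that every map $\phi:N_{C/Y}\to E|_C$ is the differential of a section of $E$ vanishing on $C$.

A general $\phi$ is surjective on $H^0$. Indeed, the functionals on $H^0(E|_C)$ form a projective space of dimension $d+r-1$. Those that factor through a fibre of $E|_C$ form a subset of dimension at most $r$, and each of them kills the image of $H^0(\phi)$ only under at least $N-1>r$ linear conditions on $\phi$. Any other functional imposes $2(d-2)+N+1-d\ge d+r$ conditions.

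Thus the proper projection $\{(C,s):s|_C=0\}\to H^0(Y,E)$ is smooth at some point. Hence it is surjective.
\end{proof}

Put $\Phi_\beta\gamma=e_{2*}\gamma^{(1)}$. Quantum multiplication by $H_j$ is given by
$H_j*\gamma=H_j\gamma+\sum_{\beta\neq0}(H_j\cdot\beta)q^\beta\Phi_\beta\gamma$, where $q=(q_1,\dots,q_\rho)$. With $q^H=\exp(\sum H_j\log q_j)$, the series
\[
S_\gamma(q)=q^H\gamma+\sum_{\beta\ne0}q^\beta\, e_{2*}\frac{(q^H\gamma)^{(1)}}{1-\psi}
\]
solves the quantum differential equations $q_j\,\partial S/\partial q_j=H_j*S$; see \cite{Gi}, or use \eqref{div}. In the Schubert basis, the operators $\Phi_\beta$ and the products with $H_j$ have non-negative entries. For $q>0$, the matrix $A(q)$ of quantum multiplication by $-K_Y$ is irreducible \cite{CL}; that is, all entries of $e^{A(q)}$ are positive.

Write $t\cdot q=(t^{a_1}q_1,\dots,t^{a_\rho}q_\rho)$, and let $\mu$ be the operator which multiplies a class by its codimension. If $S$ is a solution, then by homogeneity $u(t)=t^\mu S(t\cdot q)$ satisfies
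\begin{equation}\label{ode}
u'=\bigl(A(q)+\mu/t\bigr)u.
\end{equation}
If $\gamma$ is killed by all divisors, then $S_\gamma=\sum q^\beta S_{\gamma,\beta}$ is a power series, and
\begin{equation}\label{rec}
(H_j\cdot\beta-H_j)\,S_{\gamma,\beta}=\sum_{0<\beta'\le\beta}(H_j\cdot\beta')\,\Phi_{\beta'}S_{\gamma,\beta-\beta'}.
\end{equation}
This recursion shows that $S_\gamma$ is entire. By \eqref{ode} it is bounded by $Ce^{Ct}$ on the polydisc $|q_j|\le t^{a_j}$; here and below $C$ is a constant that may change. Cauchy's inequalities give
\begin{equation}\label{growth}
\sum_{-K_Y\cdot\beta=d}\|S_{\gamma,\beta}\|\le C^{d+1}/d!\,.
\end{equation}
By \eqref{rec}, the coefficients of $S_{\pt}$ are non-negative. Put
\[
g(q)=\int_YS_{\pt}=\sum g_\beta q^\beta,\qquad g_0=1,\qquad g_\beta=\int_{M_\beta}\pt^{(1)}\psi^{d-1}.
\]

\begin{lemma}\label{pos}
\begin{enumerate}
\item If $u+v=\dim M_{\beta_j}$ and $u,v\le N$, then $\int_{M_{\beta_j}}(h^{(1)})^u(h^{(2)})^v>0$.
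\item We have $g_{\beta_j}\ge1$. If $m=H_j\cdot\beta\ge1$, then $g_\beta\ge m^{-a_j}g_{\beta_j}g_{\beta-\beta_j}$. This inequality is strict if $\rho=1$, $\beta=2\beta_1$ and $a_1\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $g_{\beta_j}=\int\pt^{(1)}(h^{(2)})^{a_j-1}$ is the degree of the cone of lines of class $\beta_j$ through a point, so it is a positive integer. This proves (1) for $u=N$ and for $v=N$. The intermediate cases follow from the Khovanskii--Teissier inequalities.

For (2), invert $m-H_j$ in \eqref{rec}; the inverse has non-negative entries. Keep only $\beta'=\beta_j$ and the component $g_{\beta-\beta_j}\pt$ of $S_{\pt,\beta-\beta_j}$. This gives $g_\beta\ge m^{-a_j}g_{\beta-\beta_j}\int H_j^{a_j-1}\Phi_{\beta_j}\pt$. For $\beta=\beta_j$ nothing was discarded, so the integral is $g_{\beta_j}$. If $\rho=1$, the one-dimensional component of $S_{\pt,\beta_1}$ is a positive multiple of $h^{N-1}$. It adds to $g_{2\beta_1}$ a positive multiple of $\int h^{a_1}\Phi_{\beta_1}h^{N-1}$, which is positive by (1) when $a_1\le N$.
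\end{proof}

\begin{lemma}\label{PF}
Let $S$ be a real solution of the quantum differential equations on $\mathbb R_{>0}^\rho$.
\begin{enumerate}
\item The function $\frac1g\int_YS$ is bounded on the set where all $q_j\ge1$.
\item Suppose that $\int_YS=0$ identically. For $q$ in a compact subset of $\mathbb R_{>0}^\rho$ and $t\ge1$, we have $\|S(t\cdot q)\|\le Ce^{-\eta t}g(t\cdot q)$ with some $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ode} and irreducibility, all coordinates of $S_{\pt}(q)$ are positive. So $CS_{\pt}\pm S\ge0$ at $q=(1,\dots,1)$ for some $C$. The equations preserve non-negativity as $q_j$ increases, which proves (1).

For $t\ge1$, the transition matrix of \eqref{ode} from $t$ to $t+1$ lies entrywise between $e^{A(q)}$ and $e^Ne^{A(q)}$. So its entries lie between two positive constants. Let $u$ and $u^+$ correspond to $S$ and $S_{\pt}$. For $t\ge2$ the coordinates of $u^+(t)$ are comparable to each other. Each ratio of corresponding coordinates of $u$ and $u^+$ at time $t+1$ is then an average of these ratios at time $t$, with weights bounded below. Hence the difference between the largest and the smallest ratio decays exponentially. One ratio is zero by assumption, so all of them decay exponentially. Finally $\|S_{\pt}(t\cdot q)\|\le Ct^Ng(t\cdot q)$, and (2) follows.
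\end{proof}

Put $I_\beta=\beta!\,g_\beta$ and $I(\lambda)=\sum I_\beta\lambda^d$. For $\gamma\in\CH_k(Y)$ killed by all divisors and $W\in\CH^k(Y)$, put
\[
I_{\gamma,W}(\lambda)=\sum_\beta\beta!\,\lambda^d\int_YW\cdot S_{\gamma,\beta}
=\gamma\cdot W+\sum_{\beta\ne0}\beta!\,\lambda^d\int_{M_\beta}\gamma^{(1)}W^{(2)}\psi^{d-1}.
\]

\begin{proposition}\label{pring}
The series $I$ is not a polynomial in series $I_{\gamma,W}$ with $\int_YS_\gamma=0$.
\end{proposition}

\begin{proof}
By \eqref{growth} and Lemma~\ref{pos}, the radius of convergence $\lambda_0$ of $I$ is positive and finite. By Pringsheim's theorem, $I$ is singular at $\lambda_0$. It suffices to show that each such $I_{\gamma,W}$ continues holomorphically along $(0,\lambda_0]$.

For $y\in\mathbb R_{>0}^r$ put $|y|=\sum y_i$, and define $q(y)$ by $q(y)^\beta=\prod y_i^{d_i}$. For small $\lambda>0$,
\begin{equation}\label{laplace}
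\lambda^rI_{\gamma,W}(\lambda)=\int_{\mathbb R_{>0}^r}e^{-|y|/\lambda}\Bigl(\int_YW\cdot S_\gamma(q(y))\Bigr)dy.
\end{equation}
The same integral with $g(q(y))$ in the bracket equals $\lambda^rI(\lambda)$, and converges for $0<\lambda<\lambda_0$.

Write $y=tv$ with $|v|=1$, so that $q(y)=t\cdot q(v)$. Since all $L_i$ are ample, $q(v)$ tends to $0$ as $v$ approaches the boundary of the simplex. So in a neighbourhood of the boundary, \eqref{growth} bounds the bracket in \eqref{laplace} by $Ce^{t/(2\lambda_0)}$. Outside this neighbourhood, Lemma~\ref{PF}(2) bounds it by $Ce^{-\eta t}g(q(y))$. Hence \eqref{laplace} converges, and is holomorphic, for $\mathrm{Re}(1/\lambda)>1/\lambda_0-\eta'$ with some $\eta'>0$.
\end{proof}

The next statement is the non-vanishing that we need. It concerns the classes
\[
\Xi_\beta=\prod_{i=1}^r\prod_{m=1}^{d_i}\bigl(L_i^{(1)}+m\psi\bigr)\in\CH^d(M_\beta).
\]

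\begin{proposition}\label{span}
Let $\gamma\in\CH_k(Y)$ with $k\ge1$. If $k\ge2$, assume that $\gamma$ is killed by all divisors. If $\int\gamma^{(1)}\,\Xi_\beta\,\alpha=0$ for all $\beta\ne0$ and all $\alpha\in\CH^*(M_\beta)$, then $\gamma=0$.
\end{proposition}

\begin{proof}
{\it Case 1: $k\ge2$.} Here $\gamma^{(1)}\Xi_\beta=\beta!\,\gamma^{(1)}\psi^d$. Taking $\alpha=\psi^{k-1}$ gives $\int_YS_\gamma=0$. Taking $\alpha=\pi^*\pi_*W^{(2)}$ with $W\in\CH^k(Y)$, and using \eqref{psi}, gives
\[
0=\int\gamma^{(1)}W^{(2)}\pi^*\bar\psi^{d-1}=\int\gamma^{(1)}W^{(2)}\psi^{d-1}-(\gamma\cdot W)g_\beta.
\]
So $I_{\gamma,W}=(\gamma\cdot W)I$. By Proposition~\ref{pring}, $\gamma\cdot W=0$ for all $W$.

{\it Case 2: $k=1$, $\rho=1$.} For $\beta=\beta_1$, the factors of $\Xi_\beta$ are $(d_i-m)h^{(1)}+mh^{(2)}$. So $\int(h^{(1)})^{N-1}\Xi_\beta$ is a sum of non-negative terms. If some $d_i\ge2$, the monomial $(h^{(1)})^N(h^{(2)})^{d-1}$ occurs. Otherwise $d=r\le N$, and the only monomial is $(h^{(1)})^{N-1}(h^{(2)})^d$. In both cases the sum is positive by Lemma~\ref{pos}(1), so $\gamma=0$.

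{\it Case 3: $k=1$, $\rho\ge2$.} Put $\gamma_j=H_j\cdot\gamma$ and $\kappa=-K_Y\cdot\gamma=\sum a_j\gamma_j$. For $\alpha=1$ the hypothesis reads
\[
\int\gamma^{(1)}\psi^d=-g_\beta\sum_i(L_i\cdot\gamma)\Bigl(1+\frac12+\dots+\frac1{d_i}\Bigr)=-g_\beta\bigl(\kappa\log(1+d)+O(1)\bigr).
\]
Let $f(q)$ be the mean of $\log(1+d)$ over all effective $\beta$, with weights $g_\beta q^\beta/g(q)$. Lemma~\ref{PF}(1), applied to $S_\gamma$, gives
\begin{equation}\label{mean}
\sum_j\gamma_j\log q_j=\kappa f(q)+O(1)\qquad\text{when all }q_j\ge1.
\end{equation}
If $\kappa=0$, this forces $\gamma=0$. Otherwise rescale $\gamma$ so that $\kappa=1$.

Fix $j$, put $q_j=t^{a_j}$, and set the other coordinates equal to $1$. Since $g_{m\beta_j}\ge m!^{-a_j}$ and $a_j\geq2$, we have $g(q)\ge e^t$ for large $t$. By \eqref{growth}, the terms of $g(q)$ with $d\le\eta t$ sum to at most $C\eta^{-\eta t}e^{C\eta t}$, which is at most $Ce^{t/2}$ for small $\eta$. Hence $f(q)\ge\log t-O(1)$, and \eqref{mean} gives $a_j\gamma_j\ge1$. Summing over $j$ gives $1=\kappa\ge\rho$, a contradiction.
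\end{proof}

\section{Chains of rational curves}\label{chains}

In this section $Y$ is any smooth projective variety, the $L_i$ are ample, and $X$ is the common zero locus of sections $s_i$ of $\OO(L_i)$. We keep Notation~\ref{not}, with $d=\sum d_i$. If $Y$ is not homogeneous, boundary divisors are understood as line bundles with sections. They are pulled back from the smooth stack of prestable curves whose components are labelled by curve classes.

\begin{construction}\label{constr}
Let $p:\mathcal C\to\Mbar_{0,m}(Y,\beta)$ be the universal curve, with $m\ge2$, and let $f:\mathcal C\to Y$ be the universal map. The \emph{skeleton} of a fibre is the smallest connected union of components containing the marked points. The remaining components form \emph{tails}.

For $\beta'\ne0$, let $T_{\beta'}\subset\mathcal C$ be the divisor formed by the subcurves of class $\beta'$ which carry no marked point and meet the rest of the fibre in one node. As in \cite{MOP,CK}, put
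\[
\LL_i=f^*\OO(L_i)\otimes\OO\Bigl(\sum_{\beta'}(L_i\cdot\beta')\,T_{\beta'}\Bigr).
\]
This bundle is trivial on the tails, so it descends to the family of skeleta obtained by contracting them. On a component of the skeleton, its degree is the $L_i$-degree of that component together with the tails attached to it. At the marked points it agrees with $f^*\OO(L_i)$.

The section $s_i$ induces a section $\sigma_i$ of the vector bundle $p_*\LL_i$, which has rank $d_i+1$. All the $\sigma_i$ vanish at a stable map if and only if its skeleton is mapped into $X$. In that case the images of the marked points have the same class in $\CH_0(X)$.
\end{construction}

For two marked points the skeleton is a chain, and by stability $\LL_i$ has positive degree on each of its components.

\begin{lemma}\label{split}
On $M_\beta$ we have $p_*\LL_i=\bigoplus_{m=0}^{d_i}\Lambda_{i,m}$, where $\Lambda_{i,m}$ is a line bundle of class
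\begin{equation}\label{lambda}
\Lambda_{i,m}=L_i^{(1)}+m\psi-\sum_{\beta'}\max(m-L_i\cdot\beta',0)\,B_{\beta'}.
\end{equation}
The values of a section at $x_1$ and $x_2$ are its components in $\Lambda_{i,0}=L_i^{(1)}$ and $\Lambda_{i,d_i}=L_i^{(2)}$. If a section vanishes at $x_1$, its derivative there is its component in $\Lambda_{i,1}$.
\end{lemma}

\begin{proof}
It suffices to work on a versal deformation of a chain. Its successive components have coordinates $z_0,z_1,\dots$ with $z_k=t_kz_{k-1}$, where $t_k$ is the parameter smoothing the $k$-th node. The coordinate $z_0$ vanishes at $x_1$, has its pole at $x_2$ on the smooth fibres, and is unique up to a unit of the base.

Let $b_k$ be the degree of $\LL_i$ on the part of the chain before the $k$-th node. In the standard frame of $\LL_i$ at $x_1$, a basis of sections is
\[
z_0^m\prod_kt_k^{\max(m-b_k,0)},\qquad 0\le m\le d_i.
\]
The lines spanned by these sections do not depend on the choices, and we call them $\Lambda_{i,m}$. The $m$-th derivative at $x_1$ maps $\Lambda_{i,m}$ to the line bundle of class $L_i^{(1)}+m\psi$, with zero divisor $\prod t_k^{\max(m-b_k,0)}=0$. This gives \eqref{lambda}. The other assertions are read off from the basis, using $b_k\ge1$.
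\end{proof}

We write $\sigma_{i,m}$ for the component of $\sigma_i$ in $\Lambda_{i,m}$. Two divisors $B_{\beta'}$, $B_{\beta''}$ are disjoint unless $\beta'\le\beta''$ or $\beta''\le\beta'$. So \eqref{lambda} shows that, for $m\le L_i\cdot\beta'$, the restriction of $\Lambda_{i,m}$ to $B_{\beta'}$ is the pull-back of the corresponding class on $M_{\beta'}$.

\section{Constant cycle divisors}\label{ccd}

This section proves Theorem~\ref{fano}, so $Y$ and $X$ are now as in that statement. We apply Section~\ref{chains} with $r=1$ and $L_1=-K_Y$, and omit the index $i$. By $(\star)$, a curve class $\beta$ has a well defined restriction $\beta|_X\in\CH_0(X)$. We will use that a rational equivalence between zero-cycles persists under specialization.

The curves in the first lemma are known to exist (cf.~\cite{KM}). We include a proof of the form we need.

\begin{lemma}\label{Gm}
There are a smooth variety $T_0$ of dimension $n$, integers $a,b\ge1$, and a morphism $F:\PP^1\times T_0\to Y$ such that
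\[
F^*X=a\,(0\times T_0)+b\,(\infty\times T_0)
\]
and $F(0,\cdot):T_0\to X$ is dominant.
\end{lemma}

\begin{proof}
Let $\Omega$ be a top-degree form on $Y$ with a simple pole along $X$. Suppose that a dominant $F$ satisfies the displayed equation with $\dim T_0=n$, $a\ge1$ and $b\ge0$. Then $F^*\Omega$ is non-zero and has at most simple poles along $F^{-1}(X)$. This forces $b\ge1$ and $F^*\Omega=\frac{dz}z\wedge\omega$ with $\omega\ne0$. Taking residues gives $\omega=a\,F(0,\cdot)^*\mathrm{Res}\,\Omega$, so $F(0,\cdot)$ is dominant.

Let $y\in Y$ be very general. There are only countably many families of rational curves. So the above shows that no map $\PP^1\to Y$ through $y$ pulls $X$ back to a divisor supported at one point. It also shows that it suffices to find such a map for which the support has two points.

Let $K$ be a component of the normalized space of rational curves through $y$ of minimal anticanonical degree $d$. It is projective of dimension $d-2$, and carries a $\PP^1$-bundle with a section contracted to $y$ \cite[II.2, II.3]{Ko}. Regard this section as $\infty$. Each curve of $K$ then gives a divisor of degree $d$ on the affine line, defined up to affine transformations and not supported at one point. We obtain a morphism $K\to\PP(2,3,\dots,d)$.

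Suppose that this morphism contracts a curve. After a finite base change, the ruled surface over that curve has three disjoint sections: the one contracted to $y$, and two in the preimage of $X$. All three have self-intersection zero. But the surface is generically finite over its image in $Y$, so a contracted section has negative self-intersection. Thus the morphism is finite, and therefore surjective. The divisor $(d-1)[0]+[1]$ gives the required curve.
\end{proof}

\begin{proposition}\label{big}
There is a big effective divisor $H\subset X$ all of whose points have the same class in $\CH_0(X)$.
\end{proposition}

\begin{proof}
Let $\beta$ be the class of the curves in Lemma~\ref{Gm}, so that $d=a+b$. Mark the points $0$ and $\infty$. After an alteration and a compactification of $T_0$, we get a smooth projective $n$-fold $T$ with a morphism to $M_\beta$. The maps $e_1,e_2$ send $T$ to $X$, and $e_1$ is generically finite. We have
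\begin{equation}\label{ab}
a[e_1(t)]+b[e_2(t)]=\beta|_X
\end{equation}
for general $t\in T$, and so for all $t$.

On $T$, the sections $\sigma_m$ with $m\ne a$ vanish identically, and $\sigma_a$ does not. Writing $d'=-K_Y\cdot\beta'$, we get from \eqref{lambda}
\[
d\,\Lambda_a=b\,\Lambda_0+a\,\Lambda_d+\sum_{\beta'}\min\bigl(bd',\,a(d-d')\bigr)B_{\beta'}.
\]
Here $\Lambda_0=e_1^*(-K_Y)$ is big and $\Lambda_d=e_2^*(-K_Y)$ is nef. The $B_{\beta'}$ are effective on $T$, since the general curve is irreducible. So the zero divisor $H_T$ of $\sigma_a$ is big, and so is $H=e_{1*}H_T$.

For $t\in H_T$ the skeleton lies in $X$, whence $[e_1(t)]=[e_2(t)]$. By \eqref{ab}, $[e_1(t)]=\frac1d\beta|_X$.
\end{proof}

Let $c_X$ be the class of the points of $H$.

\begin{proposition}\label{curves}
For every $\beta\in\CH_1(Y)$, the class $\beta|_X$ is a multiple of $c_X$.
\end{proposition}

\begin{proof}
Since $Y$ is Fano, the classes of rational curves span its one-cycles numerically, and $Y$ is rationally connected. After attaching enough very free curves, any rational curve can be smoothed to a very free one \cite[II.7, IV.3]{Ko}. So we may assume that $\beta$ is the class of a very free rational curve $C$. A general deformation of $C$ is embedded and meets $X$ transversally, in $d$ points $y_1,\dots,y_d$. We will specialize these points to points of $H$.

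Let $\Sigma$ be an irreducible component of the space of such curves with an ordering of the $d$ points. It is smooth, with tangent space $H^0(N_C)$. Here $N_C=\bigoplus_{v=1}^n\OO(b_v)$, with $b_v\ge0$ and $\sum(b_v+1)=d-2+n\ge d$. For $U\subset\{1,\dots,d\}$, the differential of $\Sigma\to X^U$ is the evaluation of $H^0(N_C)$ at the points $y_u$, $u\in U$. Its rank is
\begin{equation}\label{rank}
\sum_v\min(b_v+1,|U|)\ge|U|.
\end{equation}
For $|U|=1$ the rank is $n$, so each $y_u$ is a general point of $X$.

Choose $m$ such that $|mH|$ defines a map $\phi:X\dashrightarrow\PP^M$ which is birational onto its image. Let $\tilde X\to X$ resolve $\phi$. The member $mH$ corresponds to a hyperplane $\Pi$, whose preimage in $\tilde X$ is mapped into $H$. Let $\tilde\Sigma\subset\tilde X^d$ be the closure of the image of the general points of $\Sigma$.

Fix a general point of $\Sigma$. By \eqref{rank} and Rado's theorem on independent transversals, there are covectors in the spaces $T^*_{y_u}X$ which are linearly independent on the tangent space of $\Sigma$. As $\phi$ is an immersion at $y_u$, they are conormal to hyperplanes $\Pi_u$ through $\phi(y_u)$. By the implicit function theorem, the image of $\tilde\Sigma$ in $(\PP^M)^d$ meets $\prod\Pi_u'$ for all hyperplanes $\Pi'_u$ close to $\Pi_u$. Meeting this image is a Zariski closed condition, so it holds for all choices of hyperplanes, and in particular for $\Pi^d$.

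Thus $(y_1,\dots,y_d)$ specializes to a point of $H^d$, and $\beta|_X=d\,c_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fano}]
Let $C\subset X$ be a curve whose points all have class $c$. Then $\iota^*\iota_*C=(X\cdot C)\,c$ with $X\cdot C>0$, so $c=c_X$ by Proposition~\ref{curves}. Together with Proposition~\ref{big}, this proves (1).

For $n\ge3$ we have $\Pic(X)=\Pic(Y)$, so a product of $n$ divisors is restricted from $\CH_1(Y)$. For $n=2$ we use Theorem~\ref{BV}; its class agrees with ours by (1). Finally $c_n(X)$ is the restriction of the part of codimension $n$ of $c(Y)/(1+X)$. So (2) and (3) follow from Proposition~\ref{curves}.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

We return to the setting of Section~\ref{homog}. Call $Z\in\CH_*(X)$ \emph{vanishing} if $\iota_*Z=0$. By the Lefschetz theorems and the Hodge--Riemann relations, $H^*(X)$ is the orthogonal direct sum of $\iota^*H^*(Y)$ and $\ker\iota_*$. Since $\CH^*(Y)=H^*(Y)$, every class on $X$ is the sum of a class restricted from $Y$ and a vanishing class.

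\begin{proposition}\label{van}
If $Z\in\CH_k(X)$ is vanishing and $k\ge1$, then $Z\cdot\iota^*W=0$ for all $W\in\CH^k(Y)$.
\end{proposition}

\begin{proof}
On $M_\beta$ put
\[
F_\beta=\prod_i\prod_{m=1}^{d_i-1}\Lambda_{i,m},\qquad V_\beta=\prod_i\prod_{m=1}^{d_i}\Lambda_{i,m}=F_\beta\cdot e_2^*[X].
\]
Let $\alpha\in\CH^{k-1}(M_\beta)$, and let $\Gamma=(e_1,e_2)_*(F_\beta\,\alpha)$. We can represent $F_\beta\,\alpha$ on the locus where the $\sigma_{i,m}$ with $0<m<d_i$ vanish. The remaining components of $\sigma_i$ vanish over $X\times X$. So the zero-cycle $(Z\times X)\cdot\Gamma|_{X\times X}$ is supported on pairs of rationally equivalent points, and its two projections to $\CH_0(X)$ are equal. The first is $Z\cdot\iota^*e_{1*}(V_\beta\,\alpha)$. The second is $\iota^*\Gamma_*(\iota_*Z)=0$. Hence
\begin{equation}\label{two}
Z\cdot\iota^*e_{1*}(V_\beta\,\alpha)=0\qquad\text{for all }\beta\ne0\text{ and all }\alpha.
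\end{equation}

Now use \eqref{lambda} to write each factor $L_i^{(1)}+m\psi$ of $\Xi_\beta$ as $\Lambda_{i,m}$ plus boundary divisors, and expand the product. One term is $V_\beta$. In any other non-zero term, the classes labelling the boundary divisors that occur are totally ordered; let $\beta'$ be the smallest. A factor with $m\le L_i\cdot\beta'$ cannot contribute any of these divisors, so it contributes $\Lambda_{i,m}$. The term is therefore supported on $B_{\beta'}$, and is divisible there by the pull-back of $V_{\beta'}$. Pushing forward to $M_{\beta'}$ and using \eqref{two}, we get
\[
Z\cdot\iota^*e_{1*}(\Xi_\beta\,\alpha)=0.
\]

Let $\ell$ be any linear form on $\CH_0(X)$, and define $\gamma\in\CH_k(Y)$ by $\gamma\cdot W=\ell(Z\cdot\iota^*W)$. We argue by induction on $k$. If $k\ge2$, then $D\cdot Z$ is vanishing for every divisor $D$ on $Y$, so $D\gamma=0$. Proposition~\ref{span} now gives $\gamma=0$.
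\end{proof}

\begin{proposition}\label{divisors}
There is a class $c_X$ of degree one such that $\Pic(Y)\cdot\CH_1(X)\subset\Q c_X$. Every point of a constant cycle subvariety has class $c_X$.
\end{proposition}

\begin{proof}
Take lines $C_j\subset X$ of class $\beta_j$ (Lemma~\ref{lines}), and let $o_j$ be the class of a point of $C_j$. A one-cycle $Z$ on $X$ differs from $\sum\deg(H_j\cdot Z)\,C_j$ by a vanishing class. So $H_j\cdot Z=\deg(H_j\cdot Z)\,o_j$ by Proposition~\ref{van}. For $j\ne k$, the class $\iota^*(H_jH_kh^{n-2})$ has positive degree and is a multiple of both $o_j$ and $o_k$. Hence all $o_j$ are equal, and we call their value $c_X$. For the last assertion, intersect a constant cycle curve with $h$.
\end{proof}

Next we treat products of two restricted classes. Fix a linear form $\ell$ on $\CH_0(X)$ with $\ell(c_X)=0$, and define $\epsilon\in\CH^r(Y)$ by
\[
\epsilon\cdot W=\ell(\iota^*W),\qquad W\in\CH^n(Y).
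\]
By Proposition~\ref{divisors}, $\epsilon$ is killed by all divisors. If $r<n$, then $\epsilon=0$ by the hard Lefschetz theorem, and the next two statements are immediate. They are needed only in large codimension.

Let $\mathcal T_\beta\subset\CH^*(M_\beta)$ be the subring generated by the $B_{\beta'}$ and by the classes $D^{(1)},D^{(2)}$ for divisors $D$. By \eqref{div} it contains both cotangent classes, and so it contains the $\Lambda_{i,m}$.

\begin{lemma}\label{flat}
Let $\beta\ne0$.
\begin{enumerate}
\item On $\Mbar_{0,m}(Y,\beta)$, put $E'=p_*(f^*E(-x_1))$. Then $\epsilon^{(1)}c_{\rm top}(E')$ is numerically trivial.
\item For $\theta\in\mathcal T_\beta$ we have $e_{2*}(\epsilon^{(1)}\theta)=0$ and $e_{1*}(\epsilon^{(2)}\theta)=0$.
\item On $\Mbar_{0,3}(Y,\beta)$ we have $\int\epsilon^{(1)}\psi^uW^{(2)}W'^{(3)}=0$ for $u\ge1$ and all $W,W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
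(1) Over $e_1^{-1}(X)$, the equations of $X$ give a section of $E'$, which vanishes on the stable maps to $X$. So a zero-cycle $\iota^*e_{1*}(c_{\rm top}(E')\,\alpha)$ is supported on rational curves of $X$, and $\ell$ kills it.

(2) We may assume $r\ge n\ge3$. We first show that $\Phi_\beta\epsilon=0$. This class has codimension $c=r+1-d$, and $d\ge r\,(h\cdot\beta)$. So we need only consider $\beta=\beta_j$ with $c\in\{0,1\}$. On $\Mbar_{0,1}(Y,\beta_j)$, filtering by order of vanishing shows that $E'$ has Chern roots $L_i^{(1)}+m\bar\psi$ with $1\le m\le d_i$. By (1), $\epsilon^{(1)}\bar\psi^d$ is numerically trivial. Since $h\epsilon=0$ and $h^{(1)}=h^{(2)}$ on $\Delta$, formulas \eqref{div} and \eqref{psi} give
\[
\epsilon^{(1)}(h^{(2)})^{d+1}=\epsilon^{(1)}\psi^dh^{(2)}=\epsilon^{(1)}\,\pi^*\bar\psi^d\cdot h^{(2)}.
\]
Hence $h^{d+1}\Phi_\beta\epsilon=0$. As $d+1\le N-2c$, the hard Lefschetz theorem gives $\Phi_\beta\epsilon=0$.

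This proves the first equality for monomials $\theta$ which contain no boundary divisor. The restriction of $\mathcal T_\beta$ to $B_{\beta'}$ lies in the ring generated by $\mathcal T_{\beta'}$ and $\mathcal T_{\beta-\beta'}$, so the other monomials follow by induction on $\beta$. The second equality follows by symmetry.

(3) The class $\psi$ is the sum of the boundary divisors separating $x_1$ from $x_2$ and $x_3$. On each of them, apply (2) to the side containing $x_1$.
\end{proof}

\begin{proposition}\label{amb}
If $0<k<n$, $W\in\CH^k(Y)$ and $Z\in\CH_k(X)$, then $Z\cdot\iota^*W\in\Q c_X$.
\end{proposition}

\begin{proof}
By Proposition~\ref{van} we may assume that $Z$ is restricted from $Y$. Suppose that $\epsilon\ne0$, and let $\RR$ be the quotient of $\CH^*(Y)$ by the annihilator of $\epsilon$. The pairing $\RR^k\times\RR^{n-k}\to\RR^n\cong\Q$ is perfect. We must show that $\RR^k=0$ for $0<k<n$.

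For $n/2<k<n$, the Lefschetz theorems on $X$ show that $\iota^*W$ is the sum of a vanishing class and a multiple of $h$. So $\RR^k=0$ by Propositions~\ref{van} and~\ref{divisors}. There remains the case
\[
n=2k,\qquad k\ge2,\qquad \RR=\RR^0\oplus\RR^k\oplus\RR^{2k}.
\]

We recall the quantum Lefschetz theorem. For $t\in H^*(Y)$, let
\[
\mathbf J(t,z)=\sum_\beta q^\beta\mathbf J_\beta=z+t+\sum_{\beta,m}\frac{q^\beta}{m!}\,e_{1*}\frac{t^{(2)}\cdots t^{(m+1)}}{z-\psi},
\]
where the terms are computed on $\Mbar_{0,m+1}(Y,\beta)$. Define $\mathbf J^E$ by inserting $c_{\rm top}(E')$ in each term, and put
\[
\mathbf I=\sum_\beta q^\beta\mathbf J_\beta\prod_i\prod_{m=1}^{d_i}(L_i+mz).
\]
By \cite[Theorem~2, Corollary~5 and \S9]{CG}, we have $\mathbf I(t,z)=\sum_vC_v\,z\,\partial_v\mathbf J^E(\tau,z)$. Here $\tau$ and the $C_v$ are power series in $t$ and $q$, the coefficients of $\tau$ do not involve $z$, those of $C_v$ are polynomials in $z$, and the $\partial_v$ are the partial derivatives on $H^*(Y)$.

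By Lemma~\ref{flat}(1), the image of $\mathbf J^E(\tau,z)$ in $\RR$ is $ze^{\tau/z}$. Thus, in $\RR$, the series $\mathbf I/z$ is $e^{\tau/z}$ times a series with no negative powers of $z$. Consequently
\begin{equation}\label{log}
\log(\mathbf I/z)\ \text{ contains no power of $z$ below }z^{-1}.
\end{equation}

Suppose that $\RR^k\ne0$, and choose $W_1,W_2\in\CH^k(Y)$ with $W_1W_2\ne0$ in $\RR$. Put $t=t_1W_1+t_2W_2$, and write
\[
\mathbf I/z=\mathbf I_0+t_1\mathbf I_1+t_2\mathbf I_2+t_1t_2\mathbf I_{12}\pmod{t_1^2,\,t_2^2}.
\]
In $\RR$, the factor multiplying $\mathbf J_\beta$ is $\beta!\,z^d$. If we give $z$ degree one and $q$ degree zero, then $\mathbf I_0$, $\mathbf I_u$ and $\mathbf I_{12}$ are homogeneous of degrees $0$, $k-1$ and $2k-2$. We examine \eqref{log} in each order.

In order zero, since $k\ge2$, we find that $\mathbf I_0$ is the scalar $\sum I_\beta q^\beta$. For $W'\in\CH^k(Y)$ and $\gamma=\epsilon W'$, the vanishing of the $\RR^k$-component of $\mathbf I_0$ says that $\int_YS_\gamma=0$. Now set $q^\beta=\lambda^d$.

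In order one, we find $\mathbf I_u=c_uz^{k-1}+\Psi_u/z$, with $c_u$ a scalar series and $\Psi_u$ a series with values in $\RR^k$. The coordinates of $\Psi_u$ are $\epsilon\cdot W'\Psi_u=I_{\gamma,W_u}$.

By Lemma~\ref{flat}(3), the $\RR^{2k}$-component of $\mathbf I_{12}$ is just its classical term $W_1W_2/z^2$. So the coefficient of $t_1t_2z^{-2}$ in \eqref{log} gives
\[
I(\lambda)\,W_1W_2=\Psi_1\Psi_2.
\]
This contradicts Proposition~\ref{pring}.
\end{proof}

It remains to treat two vanishing classes. From now on put $\beta=2\beta_1$ if $\rho=1$, and $\beta=\beta_1+\beta_2$ otherwise. In both cases all $d_i\ge2$.

\begin{lemma}\label{nu}
The number $\nu=\int_{M_\beta}\pt^{(1)}\psi^{r-1}\prod_i\prod_{m=2}^{d_i}\Lambda_{i,m}$ is positive.
\end{lemma}

\begin{proof}
Expand by \eqref{lambda}. The term without boundary divisors is $I_\beta$. The divisors $B=B_{\beta'}$ are disjoint, so they contribute separately. Write $\beta=\beta'+\beta''$, with degrees $d',d''$.

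On $B$, the product of $\pt^{(1)}\psi^{r-1}$ with the factors $m\le L_i\cdot\beta'$ is the pull-back of a zero-cycle of degree $I_{\beta'}$ on $M_{\beta'}$. In the other factors we may therefore put $\psi=0$, and their product becomes $\beta''!\,(-B)^{d''}$. On a fibre of $B\to M_{\beta'}$, the class $-B$ is the cotangent class of $M_{\beta''}$. So $B$ contributes $-I_{\beta'}I_{\beta''}$, and
\[
\nu=I_{2\beta_1}-I_{\beta_1}^2\quad(\rho=1),\qquad \nu=I_{\beta_1+\beta_2}-2I_{\beta_1}I_{\beta_2}\quad(\rho\ge2).
\]

Put $b_i=L_i\cdot\beta_1$ and apply Lemma~\ref{pos}(2). For $\rho\ge2$ we get $I_\beta/(I_{\beta_1}I_{\beta_2})\ge\prod\binom{d_i}{b_i}$. This exceeds $2$, because either $r\ge2$, or $r=1$ and $a_1,a_2\ge2$. For $\rho=1$ we get $I_\beta/I_{\beta_1}^2\ge\prod\binom{2b_i}{b_i}2^{-b_i}\ge1$. The second inequality is strict if some $b_i\ge2$. Otherwise $a_1=r\le N$, and the first is strict.
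\end{proof}

Let $\delta\subset X^3$ be the small diagonal. Let $j_{12}:X^2\to X^3$ be the map $(x,y)\mapsto(x,x,y)$, and define $j_{13},j_{23}$ in the same way, always doubling the first coordinate.

\begin{proposition}\label{small}
In $\CH_n(X^3)$ we have
\[
\nu\,\delta=\Gamma'-P|_{X^3}+(j_{12}+j_{13}+j_{23})_*\bigl(Q|_{X^2}\bigr),
\]
where $P\in\CH^{2n}(Y^3)$ and $Q\in\CH^n(Y^2)$, and $\Gamma'$ is supported on triples whose third point lies on a rational curve of $X$. Moreover, $Q|_{X^2}$ is a linear combination of $c_X\times X$, of $X\times c_X$, and of classes $\iota^*W\times\iota^*W'$ with $W,W'$ of positive codimension.
\end{proposition}

\begin{proof}
We apply Construction~\ref{constr} on $\Mbar_{0,3}(Y,\beta)$. Let $\Delta_{uv}$ be the divisor on which $x_u,x_v$ lie on a contracted component with exactly one node and no other marked point. These three divisors are disjoint. Each is isomorphic to $M_\beta$, with the node as first marked point, and has normal class $-\psi$.

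{\it Step 1.} We claim that evaluation at $x_1,x_2,x_3$ in turn filters $p_*\LL_i$, with successive quotients
\begin{equation}\label{filt}
L_i^{(1)},\qquad L_i^{(2)}-\Delta_{12},\qquad L_i^{(3)}-\Delta_{13}-\Delta_{23}.
\end{equation}
The last term $\mathcal F_i$ of the filtration is a vector bundle, and it restricts to $\bigoplus_{m=2}^{d_i-1}\Lambda_{i,m}$ on each $\Delta_{uv}$.

The skeleton consists of a central component and at most three chains attached to it. The bundle $\omega(x_1+x_2+x_3)\otimes\LL_i^{-1}$ has negative degree on every component of these chains. Suppose that it has a non-zero section. Then the degree of $\LL_i$ on the central component, plus the number of chains, is at most one. Since $d_i\ge2$, this happens only on the $\Delta_{uv}$. By Serre duality, evaluation at the three points is surjective elsewhere.

Near $\Delta_{uv}$, forget $x_v$ and stabilize. Then $x_u$ and $x_v$ become two sections meeting transversally over $\Delta_{uv}$. On $\Delta_{uv}$, restriction to the divisor $x_1+x_2+x_3$ records the components of a section in $\Lambda_{i,0}$, $\Lambda_{i,1}$ and $\Lambda_{i,d_i}$, by Lemma~\ref{split}. So this restriction is surjective, and the claim follows.

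{\it Step 2.} Let $\Gamma\in\CH_n(X^3)$ be the push-forward of the localized top Chern class of the section $(\sigma_i)$ of $\bigoplus p_*\LL_i$. A skeleton in $X$ is either contracted or a union of rational curves. So $\Gamma=\nu'\delta+\Gamma'$ for some number $\nu'$, with $\Gamma'$ supported as stated.

We compute $\Gamma$ along the filtration \eqref{filt}, by intersecting with pseudo-divisors \cite[Ch.~2]{Ful}. Write $[u]$ for the refined intersection with $X$ through $e_u$. Where $\sigma_i(x_1)=0$, the value $\sigma_i(x_2)$ is the product of an equation of $\Delta_{12}$ and the section induced in the second quotient. Expanding the product over $i$, we see that the second quotients contribute $[2]-\Delta_{12}\,\vartheta$, where
\[
\vartheta=\frac{\prod_i(L_i^{(1)}+\psi)-\prod_iL_i^{(1)}}{\psi}\in\CH^{r-1}(M_\beta).
\]
In the same way the third quotients contribute $[3]-(\Delta_{13}+\Delta_{23})\vartheta$. Put $\mathcal F=\bigoplus\mathcal F_i$. As the $\Delta_{uv}$ are disjoint, the localized class, pushed forward to the preimage of $X^3$, is
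\[
c_{\rm top}(\mathcal F)\cdot\bigl([1][2][3]-[1][3]\,\Delta_{12}\,\vartheta-[1][2]\,(\Delta_{13}+\Delta_{23})\,\vartheta\bigr).
\]
Hence
\begin{equation}\label{gamma}
\nu'\delta+\Gamma'=P|_{X^3}-(j_{12}+j_{13}+j_{23})_*\bigl(Q|_{X^2}\bigr),
\end{equation}
where
\[
P=(e_1,e_2,e_3)_*c_{\rm top}(\mathcal F),\qquad Q=(e_1,e_2)_*\Bigl(\vartheta\prod_i\prod_{m=2}^{d_i-1}\Lambda_{i,m}\Bigr).
\]

{\it Step 3.} View \eqref{gamma} as a correspondence from $X^2$ to $X$, and apply it to $x\times X$ for a point $x$. Work modulo the finite dimensional space $\iota^*\CH^n(Y)$, which contains $c_X$. The left side gives $\nu'x$. On the right only $j_{13}$ contributes. Since $e_2^*[X]=\prod\Lambda_{i,d_i}$, it gives $-\nu x$. As $\CH_0(X)$ is infinite dimensional, $\nu'=-\nu$. This proves the formula.

Finally, let $\xi\times Y$ and $Y\times\xi'$ be the two extreme K\"unneth components of $Q$. The class defining $Q$ lies in $\mathcal T_\beta$, so $\epsilon\cdot\xi=\epsilon\cdot\xi'=0$ by Lemma~\ref{flat}(2). This holds for every $\ell$ with $\ell(c_X)=0$. Therefore $\iota^*\xi$ and $\iota^*\xi'$ lie in $\Q c_X$.
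\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Lemma~\ref{lines} and Proposition~\ref{divisors}.

Let $\Theta\in\CH_n(X^2)$ be a linear combination of the diagonal $\Delta_X$, of $c_X\times X$, of $X\times c_X$, and of products $Z\times Z'$ of cycles of positive dimension. Apply the identity of Proposition~\ref{small} to $\Theta$. The small diagonal gives the restriction $\Theta|_{\Delta_X}\in\CH_0(X)$, and $\Gamma'$ gives a multiple of $c_X$.

Consider a component $U\times U'$ of $Q|_{X^2}$. Through $j_{12}$ it gives $\deg(U\cdot\Theta|_{\Delta_X})\,U'$. This is non-zero only if $U=X$ and $U'=c_X$. Through $j_{13}$ it gives $U\cdot\pr_{1*}(\Theta\cdot\pr_2^*U')$. For each of the four types of $\Theta$, this is either a multiple of $c_X$ or a product covered by Proposition~\ref{amb}. The same holds for $j_{23}$. Hence
\[
\nu\,\Theta|_{\Delta_X}\equiv-\iota^*P_*\bigl((\iota\times\iota)_*\Theta\bigr)\pmod{\Q c_X}.
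\]
Since $\nu\ne0$, we conclude that $\Theta|_{\Delta_X}\in\Q c_X$ whenever $(\iota\times\iota)_*\Theta=0$.

Taking $\Theta=Z\times Z'$ with $Z$ vanishing gives $Z\cdot Z'\in\Q c_X$. Together with Proposition~\ref{amb}, this proves (2).

For (3), use the orthogonal decomposition of $H^*(X)$. It shows that $(\iota\times\iota)_*\Delta_X=(\iota\times\iota)_*\Theta_0$, where $\Theta_0$ is a sum of exterior products of restricted classes. We may replace the zero-dimensional factors in $\Theta_0$ by multiples of $c_X$. Then $\Theta_0|_{\Delta_X}\in\Q c_X$ by (2). Taking $\Theta=\Delta_X-\Theta_0$ gives $c_n(X)=\Delta_X|_{\Delta_X}\in\Q c_X$.
\end{proof}

\begin{remark}
Assumption $(\star)$ cannot be dropped from Proposition~\ref{curves}. Let $X\subset\PP^3$ be a smooth quartic containing a line. The residual plane cubics cover $X$ and meet the line, so a very general one, $C$, is not a constant cycle curve. The blow-up $Y$ of $\PP^3$ along $C$ is Fano, and $X$ is an anticanonical divisor in it. The fibres of the exceptional divisor restrict to the points of $C$.

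On the other hand, Theorem~\ref{main} applies to anticanonical divisors in many Fano manifolds for which $(\star)$ fails, such as the smooth intersections of $\mathrm{Gr}(2,5)$ with a hyperplane and a quadric.
\end{remark}

\begin{remark}\label{open}
We do not prove part (2) of Theorem~\ref{main} in the setting of Theorem~\ref{fano}. The main missing ingredient is Proposition~\ref{span}, whose proof uses the positivity of the quantum cohomology of a homogeneous variety. Nor do we treat complete intersections of divisors that are only nef. There some further hypothesis is necessary, since a product of two plane cubics is such a complete intersection.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Ba} I. Bazhov, \emph{On the Chow group of zero-cycles of Calabi--Yau hypersurfaces}, arXiv:1510.05516.

\bibitem{BV} A. Beauville, C. Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. 13 (2004).

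\bibitem{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{CL} D. Cheong, C. Li, \emph{On the conjecture $\mathcal O$ of GGI for $G/P$}, Adv. Math. 306 (2017).

\bibitem{CK} I. Ciocan-Fontanine, B. Kim, \emph{Wall-crossing in genus zero quasimap theory and mirror maps}, Algebr. Geom. 1 (2014).

\bibitem{CG} T. Coates, A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007); numbering as in arXiv:math/0110142.

\bibitem{Fu} L. Fu, \emph{Decomposition of small diagonals and Chow rings of hypersurfaces and Calabi--Yau complete intersections}, Adv. Math. 244 (2013).

\bibitem{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FP} W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem{GGI} S. Galkin, V. Golyshev, H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).

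\bibitem{Gi} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996).

\bibitem{H} D. Huybrechts, \emph{Curves and cycles on K3 surfaces}, Algebr. Geom. 1 (2014).

\bibitem{KM} S. Keel, J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LV} R. Laterveer, Ch. Vial, \emph{Zero-cycles on double EPW sextics}, arXiv:2004.07005.

\bibitem{LP} Y.-P. Lee, R. Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. 126 (2004).

\bibitem{MOP} A. Marian, D. Oprea, R. Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. 15 (2011).

\bibitem{Mum} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem{R1} A. Roitman, \emph{Rational equivalence of zero-dimensional cycles}, Mat. Sb. 89 (1972).

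\bibitem{R2} A. Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

\bibitem{V} C. Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. 16 (2012).

\bibitem{Xu} Z. Xu, \emph{Motivic multiplicativity of complete intersections}, arXiv:2511.01362.

\end{thebibliography}

\end{document}
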